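\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\halmos}{\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}
\newenvironment{proof}{\noindent{\bf Proof}.\ }{\halmos}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1}.\ }{\halmos}
\newcommand{\remark}{\medskip\noindent{\bf Remark.\ }}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vari}{\mathrm{tv}}

\begin{document}

\title{Total variation approximation by Markov chains\\ of quasi-equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population model appears to be in equilibrium when its distribution hardly
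changes between times $T$ and $2T$. Suppose that, from every initial state,
the change is at most $\eps$ in total variation. We show that the state space
then contains disjoint sets, each with a unique long-lived quasi-stationary
distribution, and that the process is described by a Markov chain moving
between these distributions. The error is at most a universal constant times
$\eps$, for all times $t\ge T$. This holds for every finite Markov process,
and for countable ones under a tightness condition. Reversibility is not
needed, and the constant depends neither on the number of states nor on the
number of quasi-equilibria. The hypothesis is also necessary, and the order
of the error is best possible. A version expressed in terms of hitting times
is given, together with an application to metapopulations.
\end{abstract}

{\it Running head:} Markov chains of quasi-equilibria

\section{Introduction}

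Levins~(1969) modelled a species in a fragmented habitat by recording only
whether patches are occupied. To see what this involves, take $n$ patches of
area~$A$, and let the number of individuals in each follow the stochastic
logistic model, with rates
\begin{equation}\label{logistic}
  q_{j,j+1}=b_0j,\qquad q_{j,j-1}=d_0j+d_1j^2/A,\qquad j\ge1,
\end{equation}
where $b_0>d_0$. Now add occasional events such as dispersal and local
catastrophes. If $A$ is large, each patch soon either empties or settles near
its carrying capacity, so that the system has $2^n$ apparent equilibria. A
patch occupancy model makes two claims about it. The first is that each
apparent equilibrium is a definite distribution, with no memory of how it was
reached. The second is that the passages between them form a Markov chain.
This chain is then used to predict such things as the time to global
extinction, by which time it may have made an enormous number of transitions,
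every one of them modelled with some error.

With a single apparent equilibrium besides extinction, the distribution in
question is the quasi-stationary distribution of Darroch and Seneta~(1965).
Barbour and Pollett~(2010, 2012) gave conditions, based on returns to one
state, under which such a quasi-equilibrium is close in total variation to
the equilibrium of a returned process, and describes the process during a
long interval of time. For particular classes of birth and death processes,
sharper results are in Chazottes {\it et al.}~(2016) and Hou
{\it et al.}~(2026).

The case of several apparent equilibria is the subject of the theory of
metastability. Simon and Ando~(1961) treated small perturbations of a
decomposable chain. Davies~(1982), for reversible processes, and Gaveau and
Schulman~(1998), under a separation hypothesis, constructed metastable sets
from a fixed number of slow eigenvectors. Bovier {\it et al.}~(2002)
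developed a potential theoretic approach for reversible chains. Beltr\'an and
Landim~(2010, 2012) gave conditions under which a sequence of chains, with
given wells and on a given time scale, converges weakly to a Markov chain on
the wells, and Landim {\it et al.}~(2025) found necessary and sufficient ones.
Quasi-stationary distributions are used to justify such reduced models by
Di~Ges\`u {\it et al.}~(2016), and Sarich {\it et al.}~(2010) bounded their
$L^2$ error uniformly in time, for reversible processes, in terms of how well
a given partition resolves the slow eigenvectors. These results assume
reversibility or a particular model, or take the wells or their number as
given. They leave open whether the two claims above follow merely from the
appearance of equilibrium.

We show that they do. Our hypothesis is that, for a single value of~$T$ and
from every initial state, the distributions at times $T$ and~$2T$ differ by
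at most~$\eps$. Theorem~\ref{wells} then produces the wells and their
quasi-stationary distributions, which can be computed from returned
processes. Theorem~\ref{alltimes}, the main result, produces a Markov chain
on the wells that gives the distribution of the process to within $K\eps$ at
{\em all\/} times $t\ge T$. The constant~$K$ is universal. In particular,
the errors do not accumulate, however many wells there are, however many
transitions are made, and however many different time scales these involve.

The closest earlier result is that of Kitaev~(2024), who proved that an
almost idempotent quantum channel in finite dimensions approximately
factorizes through a $C^*$-algebra, with an error that does not depend on the
dimension. For finite state spaces, our Lemma~\ref{factor} is in essence the
commutative case of his theorem. We give a different and much shorter proof
of that case, based on a trace inequality, which also covers the countable
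chains that we need. The factorization concerns a single transition matrix,
and iterating it controls the process only for times $t\ll T/\eps$, before
any passage between wells is likely. To our knowledge, Theorems~\ref{wells},
\ref{alltimes} and~\ref{hitting} are new.

Theorems \ref{wells} and~\ref{alltimes} occupy Section~\ref{general}. In
Section~\ref{applications}, we give a version in which everything is
expressed through hitting probabilities and mean hitting times, and then
return to the metapopulation built from~(\ref{logistic}).

\section{A general approximation}\label{general}

Let $X$ be a non-explosive Markov process with stable and conservative rates
on a finite or countable set~$\St$, and let $P_t$ denote its transition
matrices. It need not be irreducible. For a real matrix or row vector, write
$\|G\|:=\sup_x\sum_y|G(x,y)|$, so that
$\dtv(\mu,\nu)=\frac12\|\mu-\nu\|$. We make the following assumption.

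\medskip
\noindent{\bf Condition A}.\ {\sl There are $T>0$, $\eps>0$ and a finite set
$\St_0\subset\St$ such that, for all $x\in\St$,}
\[
 {\rm (i)}\quad \dtv\bigl(P_T(x,\cdot),P_{2T}(x,\cdot)\bigr)\le\eps;
 \qquad\qquad
 {\rm (ii)}\quad P_T(x,\St_0)\ge 1/2 .
\]
Part~(ii) is no restriction if $\St$ is finite. Otherwise it asks that $X$
should come down from infinity, as logistic models do. The size of $\St_0$
appears in none of the bounds.

Throughout, $K$ denotes a universal constant, whose value may change from one
appearance to the next, and {\em we assume that $\eps\le\eps_0$, for a
sufficiently small universal $\eps_0>0$}.

For a set $C_i\subset\St$, let $\sigma_i:=\inf\{t\ge0\colon X(t)\notin C_i\}$
and $P^i_t(x,y):=\pr_x[X(t)=y,\,\sigma_i>t]$. A probability measure $m$
on~$C_i$ is a quasi-stationary distribution of~$C_i$, with exit
rate~$\lambda$, if $mP^i_t=e^{-\lambda t}m$ for all~$t$. If $X$ is returned to
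$C_i$ according to a distribution~$\mu$ whenever it leaves, and if
$\E_\mu\sigma_i<\infty$, the resulting process has equilibrium distribution
\begin{equation}\label{return}
   \pi_i^\mu:=\frac1{\E_\mu\sigma_i}\int_0^\infty \mu P^i_t\,dt .
\end{equation}
The first theorem identifies the apparent equilibria.

\begin{theorem}\label{wells}
Under Condition~A, there are finitely many disjoint sets $C_i\subset\St$,
$i\in I$, and functions $f_i\ge0$ on~$\St$ with $\sum_if_i=1$, having the
following properties.
\begin{itemize}
\item[\rm(a)] $C_i$ has exactly one quasi-stationary distribution $m_i$ with
exit rate $\lambda_i\le1/(2T)$, and in fact $\lambda_i\le K\eps/T$. For each
absorbing state~$z$, the point mass $\delta_z$ is one of the~$m_i$.
\item[\rm(b)] For all $x\in\St$ and $T\le t\le2T$,
$\ \dtv\bigl(P_t(x,\cdot),\sum_if_i(x)m_i\bigr)\le K\eps$.
\item[\rm(c)] If $\lambda_i>0$, then
$\dtv(\pi_i^\mu,m_i)\le K\eps/\pr_\mu[\sigma_i>T]$ for every distribution
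$\mu$ on~$C_i$.
\end{itemize}
\end{theorem}

\remark
Condition~A(i) holds, with $\eps=2\delta$, if $\|P_T-E\|\le\delta\le1$ for
any matrix $E$ with $E^2=E$, such as the projection onto a group of slow
eigenvectors. So a separation of time scales in this norm always gives rise
to disjoint wells. No separation hypothesis on the eigenvectors is required.

\medskip
Several lemmas are needed for the proof. The first finds a single well, in
the form of a state whose successors have nearly the same future as it has
itself.

\begin{lemma}\label{onewell}
Let $G$ be a substochastic matrix on~$\St$ with $\|G\|\ge1/2$ and
$\|G^2-G\|\le\eta\le1/20$, and with $G(x,\St\setminus\St_0)\le1/2$ for
all~$x$. Then there is a state~$y$ such that
\[
   G(y,\St)\ge1-8\eta\qquad\mbox{and}\qquad
   \sum_zG(y,z)\,\|G(z,\cdot)-G(y,\cdot)\|\le34\eta .
\]
\end{lemma}

\begin{proof}
Using the binomial series, set
\[
   E:=G+\tfrac12(2G-\Id)\bigl\{(\Id-4(G-G^2))^{-1/2}-\Id\bigr\}.
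\]
Since $(2G-\Id)^2=\Id-4(G-G^2)$, we have $(2E-\Id)^2=\Id$, so that $E^2=E$.
Also $\|E-G\|\le\frac32\{(1-4\eta)^{-1/2}-1\}\le4\eta$. In particular,
$E\ne0$ and $\|E\|\le1+4\eta$.

Let $\mathcal V$ be the space of summable row vectors $v$ with $vE=v$. If
$v\in\mathcal V$ vanishes on~$\St_0$, then $\|v\|\le(\frac12+4\eta)\|v\|$,
and so $v=0$. Hence $\mathcal V$ has finite dimension $r\ge1$. Taking a basis
$v_1,\dots,v_r$, we can write $E(y,w)=\sum_kg_k(y)v_k(w)$ with bounded
functions~$g_k$. For any matrix $\Xi$ with $\|\Xi\|\le1$, the sum
$\sum_w(\Xi E)(w,w)=\sum_kv_k\Xi g_k$ is the trace of the map
$v\mapsto v\Xi E$ on~$\mathcal V$, whose eigenvalues have modulus at most
$\|E\|$. The choice $\Xi=\Id$ gives $\sum_yE(y,y)=r$. Taking instead the
supremum over matrices $\Xi$ that have a single entry $\pm1$ in each row, we
find that
\begin{equation}\label{columns}
   \sum_wc(w)\le r\|E\|,\qquad\mbox{where}\quad c(w):=\sup_y|E(y,w)| .
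\end{equation}
Now, summing over the states at which $c>0$, and using the inequality of the
arithmetic and geometric means,
\[
   r=\sum_{y,w}E(y,w)E(w,y)\le\sum_yc(y)\sum_w\frac{E(y,w)^2}{c(w)} .
\]
Comparing this with~(\ref{columns}), we see that there is a state $y$ for
which the inner sum is at least $1/\|E\|\ge1-4\eta$. Fix this~$y$, and define
$h(z):=\sum_wE(z,w)E(y,w)/c(w)$. Then $h(y)\ge1-4\eta$, $|h|\le\|E\|$ and
$Eh=h$, so that $Gh(y)\ge h(y)-4\eta\|E\|\ge1-9\eta$.

For $a,b\in[-1,1]$, we have $|a-b|\le|a|+|b|-2ab$. Apply this with
$a=E(z,w)/c(w)$ and $b=E(y,w)/c(w)$, multiply by $c(w)$ and sum over~$w$, to
give
\[
   \|E(z,\cdot)-E(y,\cdot)\|\le2\|E\|-2h(z).
\]
Hence $\sum_zG(y,z)\|E(z,\cdot)-E(y,\cdot)\|\le26\eta$, and also
$\|E(y,\cdot)\|\ge h(y)\ge1-4\eta$. Replacing $E$ by~$G$ proves the lemma.
\end{proof}

From now on, we write $P:=P_T$ and
$d(y,z):=\dtv(P(y,\cdot),P(z,\cdot))$. The next step is to find all the
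wells, without letting the errors add up.

\begin{lemma}\label{factor}
There are finitely many states $y_i$, $i\in I$, including all the absorbing
states, such that $d(y_i,y_j)>1/2$ for $i\ne j$, and such that, with
$\phi(z):=\min_id(z,y_i)$,
\begin{equation}\label{settled}
   \max_i\sum_zP(y_i,z)\,d(z,y_i)\le K\eps;\qquad \sup_xP\phi(x)\le K\eps .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta:=602\eps$, and call $y$ {\em settled\/} if
$\sum_zP(y,z)d(z,y)\le50\eta$. Consider any family of settled states $y_i$
whose mutual distances exceed~$1/2$. The sets
$D_i:=\{z\colon d(z,y_i)\le1/20\}$ are disjoint, and $P(y_i,D_i)\ge19/20$ by
Markov's inequality. Each $D_i$ therefore meets~$\St_0$, and the family has
at most $|\St_0|$ members. The absorbing states form such a family, possibly
empty; extend it to a maximal one.

Let $D:=\bigcup_iD_i$ and $f:=P\one_D$, so that $f\ge9/10$ on~$D$, and let
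$D^+:=\{f>1/2\}$. Define $v(z):=\sum_wP(z,w)(f(w)-f(z))^2$. Since
$|Pf-f|\le\eps$, Condition~A(i) gives
\[
   Pv=(P^2-P)(f^2)+2P\{f\,(f-Pf)\}\le3\eps .
\]
For $z\in D^+$, we have $P(z,\St\setminus D^+)\le200v(z)$. If $f(z)>4/5$,
this is Chebyshev's inequality. If $1/2<f(z)\le4/5$, it holds because then
$v(z)\ge P(z,D)/100\ge1/200$. Thus the chain with matrix~$P$, from any
initial state, has probability at most $600\eps$ of being in~$D^+$ after one
step and outside it after two. It follows that the matrix
$G(x,z):=P(x,z)\one\{z\notin D^+\}$ satisfies $\|G^2-G\|\le\eta$.

Suppose that $\|G\|\ge1/2$, and take $y$ from Lemma~\ref{onewell}. Then
$P(y,D^+)\le8\eta$, and
$d(z,y)\le8\eta+\|G(z,\cdot)-G(y,\cdot)\|$ for all~$z$. Hence
$\sum_zP(y,z)d(z,y)\le50\eta$, and $y$ is settled. But
$d(y,y_i)\ge19/20-8\eta>1/2$ for all~$i$, contradicting maximality.

So $P(x,D^+)\ge1/2$, and hence $P^2(x,D)\ge1/4$, for all~$x$. In particular,
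$I$ is not empty. Let $u:=P\phi$ and $u^*:=\sup_xu(x)$. Since $\phi\le1/20$
on~$D$, we have
$u^*\le\eps+1-\frac14\cdot\frac{19}{20}\le\frac45$.
To improve on this, note that $|u-Pu|\le\eps$ and $u(y_i)\le50\eta$. Hence, if
$y_i$ is nearest to~$z$,
\[
   u(z)\le\eps+Pu(z)\le\eps+Pu(y_i)+\phi(z)u^*\le K\eps+\phi(z)u^* .
\]
Applying $P$ to this inequality gives $u^*\le K\eps+(u^*)^2$, and so
$u^*\le5K\eps$.
\end{proof}

It is convenient to express this in matrix form. Write $G\approx G'$ if
$\|G-G'\|\le K\eps$. The relation is preserved on multiplying by matrices of
norm at most~$1$, and we only ever combine a bounded number of such
relations. Let $\iota(z)$ be an index $i$ for which $d(z,y_i)=\phi(z)$, and
put $H(z,i):=\one\{\iota(z)=i\}$. Let $N$ be the matrix with rows
$\nu_i:=P(y_i,\cdot)$, and define
\[
   F:=PH,\qquad f_i(x):=F(x,i)=\pr_x[\iota(X(T))=i].
\]
Since $\iota(z)=i$ whenever $d(z,y_i)\le1/4$, it follows from (\ref{settled})
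and Condition~A(i) that
\begin{equation}\label{matrixform}
   P\approx P^2\approx FN,\qquad NH\approx\Id,\qquad NP\approx N .
\end{equation}

Condition~A says nothing directly about times between $T$ and~$2T$, and so
might seem to allow periodic behaviour. The next two lemmas show that it does
not.

\begin{lemma}\label{inverse}
Let $\Lambda$ and $\Lambda'$ be stochastic matrices, indexed by $I\times I'$
and $I'\times I$. Suppose that all diagonal entries of $\Lambda\Lambda'$ and
$\Lambda'\Lambda$ are at least $1-\delta$, where $\delta<1/4$. Then there is a
bijection $\gamma\colon I\to I'$ such that $\Lambda(i,\gamma(i))\ge1-2\delta$
for all~$i$.
\end{lemma}

\begin{proof}
For each $i$, there is a $j=:\gamma(i)$ with $\Lambda'(j,i)\ge1-\delta$, and
then $1-\delta\le(\Lambda'\Lambda)(j,j)\le\Lambda(i,j)+\delta$. The map
$\gamma$ is injective, because a row of $\Lambda'$ has at most one entry
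exceeding~$1/2$. By symmetry there is also an injection from $I'$ to the
finite set~$I$.
\end{proof}

\begin{lemma}\label{between}
$P_{t+u}\approx P_t$ for all $t\ge T$ and $0\le u\le2T$.
\end{lemma}

\begin{proof}
For $0\le u\le T$, let $\Lambda_u:=NP_uH$. From~(\ref{matrixform}),
\[
   NP_u\approx NP_uP\approx NP_uPHN=NPP_uHN\approx\Lambda_uN .
\]
Hence $\Lambda_u\Lambda_{T-u}\approx NP_uP_{T-u}H=NPH\approx\Id$, and
similarly $\Lambda_{T-u}\Lambda_u\approx\Id$. By Lemma~\ref{inverse}, each
$\Lambda_u(i,i)$ is within $K\eps$ of either $0$ or~$1$. It is continuous
in~$u$, and $\Lambda_0\approx\Id$. Thus $\Lambda_u\approx\Id$ for all
$u\le T$, and $P_{T+u}\approx FNP_u\approx FN\approx P$. Multiplying by
$P_{t-T}$ proves the claim for $u\le T$, and using this twice completes the
proof.
\end{proof}

We can now construct the wells.

\medskip
\begin{proofof}{Theorem~\ref{wells}}
The sets $C_i:=\{f_i>1/2\}$ are disjoint. Fix~$i$. If $\sigma_i\le T$, then,
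by the strong Markov property and Lemma~\ref{between}, the conditional
probability that $\iota(X(2T))\ne i$ is at least $\frac12-K\eps\ge\frac13$.
Hence, for any $z\in\St$,
\[
   \pr_z[\sigma_i\le T]\le3\,\pr_z[\iota(X(2T))\ne i]\le3d(z,y_i)+K\eps ,
\]
and so $\|P^i_T(z,\cdot)-\nu_i\|\le K\{d(z,y_i)+\eps\}$. Writing
$a(x):=\pr_x[\sigma_i>T]$, it also follows from~(\ref{settled}) that
$\nu_i(C_i)\ge\nu_i(a)\ge1-K\eps$. Put $\nu:=\nu_i(\cdot\,|\,C_i)$.

If $z\in C_i$ and $\iota(z)=j\ne i$, then $1/2>f_j(z)\ge1-K\eps-\phi(z)$, so
that $\phi(z)\ge1/3$. Thus $d(z,y_i)\le3\phi(z)$ throughout~$C_i$. Conditioning
on $X(T)$, and using the second part of~(\ref{settled}), we conclude that
\begin{equation}\label{rankone}
   P^i_{2T}(x,\cdot)=a(x)\nu+\Theta(x,\cdot),\quad x\in C_i,
   \qquad\mbox{where}\quad\|\Theta\|\le K\eps .
\end{equation}
Let $\mathcal D$ be the closed set of distributions $\mu$ on~$C_i$ for which
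$\mu(a)\ge1/2$. For $\mu\in\mathcal D$, define
\[
   \Psi(\mu):=\frac{\mu P^i_{2T}}{\mu P^i_{2T}\one}
   =\nu+\frac{\mu\Theta-(\mu\Theta\one)\nu}{\mu(a)+\mu\Theta\one}.
\]
Then $\Psi(\mu)\approx\nu$, so that $\Psi$ maps $\mathcal D$ into itself, and
its Lipschitz constant is at most $K\eps<1$. It therefore has a unique fixed
point $m_i\approx\nu_i$, and $m_iP^i_{2T}=\kappa m_i$ with
$\kappa\ge1-K\eps$. For any $t>0$, the normalization $\mu$ of $m_iP^i_t$ also
satisfies $\mu P^i_{2T}=\kappa\mu$. Hence $\mu(a)\ge\kappa$, and $\mu=m_i$.
So $m_i$ is quasi-stationary, with $e^{-2\lambda_iT}=\kappa$. Any
quasi-stationary distribution with exit rate at most $1/(2T)$ is a fixed point
of $\Psi$ in~$\mathcal D$. If $y_i$ is absorbing, then $y_i\in C_i$, and
$\delta_{y_i}$ is such a distribution. This proves~(a). Writing $M$ for the
matrix with rows~$m_i$, we have $M\approx N$, and (b) follows from
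(\ref{matrixform}) and Lemma~\ref{between}.

For (c), first take $\mu\in\mathcal D$. Its iterates under $\Psi$ converge
to~$m_i$, so that the conditional probabilities of surviving successive
intervals of length $2T$ converge to $\kappa<1$, and $\E_\mu\sigma_i<\infty$.
The mean is then finite for any~$\mu$, since $(\mu+2m_i)/3\in\mathcal D$. Now
put $b:=\mu(a)$; we may suppose that $\eps/b$ is small. Let $\mu_t$ be the
normalization of~$\mu P^i_t$. By~(\ref{rankone}),
$\mu P^i_t\approx be^{-\lambda_i(t-2T)}m_i$ for $2T\le t\le4T$. For such~$t$,
therefore, $\mu_t\in\mathcal D$ and $\dtv(\mu_t,m_i)\le K\eps/b$. Since
$\mu_{t+2T}=\Psi(\mu_t)$, we have $\mu_t\approx m_i$ for all $t\ge4T$. Finally,
$\pr_\mu[\sigma_i>4T]\ge b/2$, and each later interval of length $2T$ is
survived with conditional probability at least $1-K\eps$. Thus
$\E_\mu\sigma_i\ge bT/(K\eps)$, and the times $t<2T$ carry weight at most
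$K\eps/b$ in~(\ref{return}).
\end{proofof}

\remark
The $m_i$ are essentially unique. Suppose that $w_j$, $j\in I'$, are
distributions with disjoint supports such that $w_jP\approx w_j$, and that
every row of~$P$ is within $K\eps$ of a mixture of them. If $W$ has rows~$w_j$,
then $M\approx MP\approx\Lambda W$ and $W\approx WP\approx\Lambda'M$, for
stochastic matrices $\Lambda$ and~$\Lambda'$. Because the supports are
disjoint, $\Lambda\Lambda'\approx\Id$ and $\Lambda'\Lambda\approx\Id$. So
Lemma~\ref{inverse} gives a bijection $\gamma$ such that
\begin{equation}\label{unique}
   \dtv(m_i,w_{\gamma(i)})\le K\eps,\qquad i\in I .
\end{equation}

\medskip
We come now to the passages between wells, and to the main result.

\begin{theorem}\label{alltimes}
Under Condition~A, and with $f_i$ and $m_i$ as in Theorem~\ref{wells}, there is
a Markov process $Y$ on~$I$, whose total jump rate from any state is at most
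$K\eps/T$, such that
\begin{equation}\label{main}
   \sup_{x\in\St}\ \sup_{t\ge T}\
   \dtv\Bigl(P_t(x,\cdot),\ \sum_{i,j\in I}f_i(x)\,\pr_i[Y(t)=j]\,m_j\Bigr)
   \le K\eps .
\end{equation}
If $m_i=\delta_z$ for an absorbing state~$z$, then $i$ is absorbing for~$Y$.
\end{theorem}

\remark
In particular, $Y$ gives the distribution function of the time to extinction
to within $K\eps$ on the whole of $[T,\infty)$. Conversely, suppose that a
representation as in~(\ref{main}) holds with error~$\eta$, for any
distributions $m_j$ and any $Y$ with total jump rates at most $\eta/T$. Then
Condition~A(i) holds with $\eps=3\eta$. So Condition~A(i) is necessary, and
the smallest $\eps$ for which it holds is, up to universal factors, the
smallest $\eta$ that can be achieved.

\remark
The rates of $Y$ have to be chosen with care. Let $X$ move along the sequence
$1,1',2,2',\dots,n$, leaving each $i<n$ at a small rate~$\delta$ and each $i'$
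at rate~$1$. Condition~A holds with $T=\log(1/\delta)$ and
$\eps=O(\delta T)$, and each $i<n$ is a quasi-equilibrium with exit
rate~$\delta$. However, by time~$t$, $X$ has advanced by about
$\delta t/(1+\delta)$ places, with fluctuations of order $\sqrt{\delta t}$. A
process that advances at rate $\delta$ thus has total variation error close
to~$1$ when $\delta^{-3}\ll t\ll n/\delta$.

\medskip
For the rest of the section, we choose the unit of time so that $2T=1$, and
we write
\[
   \beta(t):=\min\{\eps t,\sqrt{\eps t}\,\}.
\]
Note that $\beta(t)/t$ is non-increasing, and that
\begin{equation}\label{beta}
   \beta(t)\{1+\beta(t)\}/t\le2\eps .
\end{equation}
The plan is to make $Y$ visit exactly the same sequence of wells as~$X$, with
a clock whose error is a martingale. At time~$t$, the clock error is of order
$\beta(t)$. The effect of a unit shift in time is of order $\beta(t)/t$, and
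by~(\ref{beta}) the product is of order~$\eps$. For this to work, $X$ has to
forget its past exactly, and the next lemma arranges that it does.

\begin{lemma}\label{split}
There are a stochastic matrix $V\approx M$, with rows $v_i$, and non-negative
matrices $\hat F\approx F$ and $R\approx0$, such that $P_1=\hat FV+R$ and
$V\hat F\approx\Id$.
\end{lemma}

\begin{proof}
For $m_i(w)>0$, let $\rho_i(w):=\sum_zm_i(z)\min\{P(z,w)/m_i(w),1\}$. Then
\[
   \sum_wm_i(w)(1-\rho_i(w))=\sum_zm_i(z)\,\dtv(P(z,\cdot),m_i)\le K\eps,
\]
by (\ref{settled}) and because $m_i\approx\nu_i$. Write the measure
$m_i\rho_i\one\{\rho_i\ge1/2\}$ as $\alpha_iv_i$, where $v_i$ is a probability
measure. Then $\alpha_i\ge1-K\eps$ and $v_i\approx m_i$. Let
$e_i(x):=\sum_z\{f_i(x)m_i(z)-P(x,z)\}_+$. Since $P\approx FM$ and the $m_i$
have disjoint supports, $\sum_ie_i(x)\le K\eps$. If $\rho_i(w)\ge1/2$, then
\begin{align*}
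   P^2(x,w)&\ge\sum_zP(x,z)\min\{P(z,w),m_i(w)\}\\
   &\ge m_i(w)\{f_i(x)\rho_i(w)-e_i(x)\}
    \ \ge\ \{f_i(x)-2e_i(x)\}\,\alpha_iv_i(w).
\end{align*}
So, taking $\hat F(x,i):=\alpha_i\{f_i(x)-2e_i(x)\}_+$, we have
$R:=P^2-\hat FV\ge0$, again because the supports are disjoint. Clearly
$\hat F\approx F$, and hence $R\one=1-\hat F\one\le K\eps$. Finally,
$V\hat F\approx NPH\approx\Id$.
\end{proof}

Fix $p=K\eps\le1/8$ such that $\|R\|\le p$ and $(V\hat F)(i,i)\ge1-p$ for
all~$i$. We use the splitting construction of Athreya and Ney~(1978) and
Nummelin~(1978). Given that $X(k)=x$ at an integer time~$k$, declare $k+1$ to
be a {\em regeneration of type~$i$\/} with probability $\hat F(x,i)$, and then
draw $X(k+1)$ from~$v_i$. With the remaining probability, draw $X(k+1)$ from
the normalization of $R(x,\cdot)$. Fill in the path between integer times
according to its conditional distribution given the end points.

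Start with a regeneration at time $S_0=0$. Let $S_l$ be the successive
regeneration times and $J_l$ their types, and put $\tau_l:=S_l-S_{l-1}$. These
form a Markov renewal process, with
\[
   \pr_i[\tau_1=k,\,J_1=j]=\Gamma_k(i,j),\quad\mbox{where}\quad
   \Gamma_k:=VR^{k-1}\hat F;\qquad \pr_i[\tau_1>k]\le p^k .
\]
A step with $\tau_l=1$ and $J_l=J_{l-1}=i$ is declared {\em idle\/} with
probability $(1-p)/\Gamma_1(i,i)$, and all other steps are {\em active}. Thus
each step is active with probability exactly~$p$, whatever the past, and we
can write $\Gamma_k=(1-p)\one\{k=1\}\Id+p\tilde\Gamma_k$. The idle steps make
the distribution of~$X$ insensitive to shifts in time. They take the place of
the residence times in a single state that are used for this purpose by
Barbour and Pollett~(2010).

\begin{lemma}\label{smooth}
For $1\le t\le u$, we have $\|P_u-P_t\|\le K\{\eps+(u-t)\beta(t)/t\}$.
\end{lemma}

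\begin{proof}
By Lemma~\ref{between}, it is enough to show that
$\|P_{k+1}-P_k\|\le K\beta(k)/k$ for integers $k\ge1$. Let $\Omega_k(i,j)$ be
the probability, given $J_0=i$, of a regeneration of type~$j$ at time~$k$, and
put $\Omega_{-1}:=0$. Let $\xi_l$ be the number of active steps among the
first~$l$, and write $b(l,r):=\binom lrp^r(1-p)^{l-r}$. Then
\[
   \pr_i[S_l=k,\,\xi_l=r,\,J_l=j]=b(l,r)\,\tilde\Gamma^{*r}_{k-l+r}(i,j),
\]
where $*r$ denotes the $r$-fold convolution. Replacing $(k,l)$ by $(k-1,l-1)$
changes only the factor $b(l,r)$, and
\[
   b(l,r)-b(l-1,r)=b(l,r)\,\frac{r-pl}{(1-p)l}.
\]
Hence, for $k\ge1$,
\[
   (\Omega_k-\Omega_{k-1})(i,j)=\sum_{l=1}^k
   \E_i\Bigl\{\one\{S_l=k,\,J_l=j\}\,\frac{\xi_l-pl}{(1-p)l}\Bigr\}.
\]
At most one $l$ has $S_l=k$, and the last fraction has modulus at most~$1$.
The terms with $l\ge k/2$ contribute at most
$4k^{-1}\E\max_{l\le k}|\xi_l-pl|\le K\beta(k)/k$ to the norm; here, the bound
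$K\sqrt{\eps k}$ on the expectation is Doob's inequality, and the bound
$K\eps k$ is immediate. If $S_l=k$ for some $l<k/2$, then $S_k-k>k/2$. The
variables $\tau_l-1$ have conditional means at most $1/4$ and conditional
variances at most~$Kp$, so that this event has probability at most $Kp/k$, by
Chebyshev's inequality. Thus $\|\Omega_k-\Omega_{k-1}\|\le K\beta(k)/k$.

Decomposing according to the first and last regenerations in $\{1,\dots,k\}$
gives
\[
   P_k=R^k+\sum_{r,r'\ge0,\ r+r'<k}R^r\hat F\,\Omega_{k-1-r-r'}\,VR^{r'} .
\]
Hence
\[
   \|P_{k+1}-P_k\|\le2p^k+\sum_{r=0}^k(r+1)p^r\|\Omega_{k-r}-\Omega_{k-r-1}\|.
\]
The terms with $r\le k/2$ add to at most $K\beta(k)/k$, and the others,
together with $2p^k$, to at most $Kp/k\le K\beta(k)/k$.
\end{proof}

The corresponding fact for a Markov process on a finite set with generator
$L\approx0$ is simpler. Such a process makes the steps of a discrete chain at
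the points of a Poisson process of rate $q=K\eps$. If $\xi$ has the Poisson
distribution with mean~$qt$, differentiating the Poisson probabilities shows
that
\begin{equation}\label{smoothY}
   \|Le^{tL}\|\le t^{-1}\E|\xi-qt|\le K\beta(t)/t .
\end{equation}

The last lemma compares the two clocks. We state it for a general regeneration
scheme, because a second one is used in Section~\ref{applications}. So let $I$
be any finite set, and let $V$ and $W$ be any stochastic matrices on
$I\times\St$. Consider a sequence $J_0,(J_l,\tau_l,\tau_l')_{l\ge1}$, defined
together with~$X$, with $J_l\in I$ and $\tau_l,\tau'_l>0$. Suppose that the
conditional distribution of each term, given the earlier ones, depends only
on the preceding value of~$J$. Let $S_l$ and $S'_l$ be the partial sums of the
$\tau_l$ and the~$\tau_l'$, and define
\[
   Z(u):=J_l\ \mbox{ for }S_l\le u<S_{l+1};\qquad
   Y(u):=J_l\ \mbox{ for }S'_l\le u<S'_{l+1}.
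\]
Write $Z_u(i,j):=\pr_i[Z(u)=j]$, where $\pr_i$ refers to $J_0=i$.

\begin{lemma}\label{clocks}
Suppose that Condition~A holds with $2T=1$, and that
\begin{itemize}
\item[\rm(i)] for each $l\ge0$, given the terms of the sequence up to
index~$l$, $X(S_l+\cdot)$ is a copy of~$X$ with initial distribution
$V(J_l,\cdot)$;
\item[\rm(ii)] $Y$ is a Markov process with generator $L\approx0$;
\item[\rm(iii)] $\tau'_1\le2$, $\ \E_i\tau_1=\E_i\tau'_1$ and
$\E_i\{|\tau_1-1|+|\tau_1-1|^2+|\tau_1'-1|\}\le K\eps$ for all~$i$;
\item[\rm(iv)] $VP_u\approx Z_uW$ for all $u\ge1$.
\end{itemize}
Then $VP_t\approx e^{tL}W$ for all $t\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{between} and~(ii), we may suppose that $t\ge16$. Put
$k:=\lceil2t\rceil$ and $\Delta:=\max_{l\le k}|S_l-S'_l|$. By~(iii),
$S_l-S_l'$ is a martingale whose increments have first and second absolute
moments at most~$K\eps$. Using Doob's inequality, and applying Markov's
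inequality to $|S_k-k|$ and $|S_k'-k|$, we thus have
\begin{equation}\label{lag}
   \E_i\Delta\le K\beta(t);\qquad \pr_i[\min(S_k,S'_k)<t]\le K\eps .
\end{equation}

We first change clocks in the earlier part of the time interval. Fix
$u\in[t/2,3t/4]$, and let $l_*$ be the smaller of $k$ and the first $l$ with
$S'_l\ge t-u$. By~(\ref{lag}), the event
\[
   \{S'_{l_*}\ge t-u,\ |S_{l_*}-S'_{l_*}|\le t/8\}
\]
has probability at least $1-K\eps$. On this event, $S'_{l_*}\le t-u+2$, so
that $t-S_{l_*}\ge t/4$ and $|t-S_{l_*}-u|\le\Delta+2$. By~(i), the conditional
distribution of $X(t)$ is then $V(J_{l_*},\cdot)P_{t-S_{l_*}}$. By
Lemma~\ref{smooth}, replacing $P_{t-S_{l_*}}$ by~$P_u$ causes an error whose
expectation is at most
\[
   K\{\eps+(\E_i\Delta+2)\beta(t)/t\}\le K\eps ,
\]
in view of (\ref{lag}) and~(\ref{beta}). Moreover,
$J_{l_*}=Y(S'_{l_*})$ equals $Y(t-u)$ unless $Y$ jumps during $[t-u,t-u+2]$,
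which has probability at most~$K\eps$. Hence
$VP_t\approx e^{(t-u)L}VP_u$. Using~(iv), and averaging over~$u$, we obtain
\begin{equation}\label{hybrid}
   VP_t\approx\Bigl(\frac4t\int_{t/2}^{3t/4}e^{(t-u)L}Z_u\,du\Bigr)W .
\end{equation}

It remains to change clocks in the later part, replacing $Z_u$ by $e^{uL}$
in~(\ref{hybrid}). Fix a row~$i$, and set
\[
   \psi_j(u):=4t^{-1}e^{(t-u)L}(i,j)\,\one\{t/2\le u\le3t/4\}.
\]
Write $\vari(\psi_j)$ for the total variation of this function on the real
line. By~(\ref{smoothY}),
\begin{equation}\label{psi}
   \sum_j\int\psi_j=1;\qquad\sum_j\vari(\psi_j)\le K\{1+\beta(t)\}/t .
\end{equation}
Since $Z$ and $Y$ visit the same sequence of states, the norm of the error in
row~$i$ is at most $\sum_j\E_j\chi_j$, where
\[
   \chi_j:=\sum_{l\ge0}\Bigl|\int_{S_l}^{S_{l+1}}\psi_j
        -\int_{S'_l}^{S'_{l+1}}\psi_j\Bigr| .
\]
By~(\ref{lag}), the terms with $l\ge k$ contribute at most $K\eps\int\psi_j$
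to~$\E_j\chi_j$. For $l<k$, the $l$-th term is at most
\[
   \tau_{l+1}\int_0^1|\psi_j(S_l+v\tau_{l+1})-\psi_j(S'_l+v\tau'_{l+1})|\,dv
   \ +\ |\tau_{l+1}-\tau'_{l+1}|\sup_{[S'_l,\,S'_l+2]}\psi_j .
\]
The two arguments of $\psi_j$ in the integral differ by at most~$\Delta$. So
the first parts add to at most
\[
   \int\sup_{|h|\le\Delta}|\psi_j(w)-\psi_j(w+h)|\,dw\le2\Delta\,\vari(\psi_j).
\]
In the second part, $|\tau_{l+1}-\tau'_{l+1}|$ has conditional mean at
most~$K\eps$. Each $\tau'_l$ exceeds $1/2$ with conditional probability at
least~$1/2$, so that the expected number of the $S'_l$ in any unit interval is
at most~$K$. The second parts therefore have total expectation at most
\[
   K\eps\sum_{r=0}^\infty\ \sup_{[r,\,r+3]}\psi_j
   \le K\eps\Bigl\{\int\psi_j+\vari(\psi_j)\Bigr\}.
\]
Summing over~$j$, and using (\ref{lag}), (\ref{psi}) and~(\ref{beta}), gives
\[
   \sum_j\E_j\chi_j\le K\eps+K\beta(t)\{1+\beta(t)\}/t\le K\eps .
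\]
The matrix in parentheses in~(\ref{hybrid}) is thus within $K\eps$
of~$e^{tL}$.
\end{proof}

\begin{proofof}{Theorem~\ref{alltimes}}
Use the regenerations constructed from Lemma~\ref{split}, and take $W=V$.
Condition~(i) of Lemma~\ref{clocks} holds by construction. Condition~(iv)
holds because, for integers $k\ge1$, time~$k$ is a regeneration with
probability at least $1-p$; for other~$u$, we have
$Z(u)=Z(\lfloor u\rfloor)$ and $P_u\approx P_{\lfloor u\rfloor}$.

To define the second clock, let $q:=-\log(1-p)$ and
$c_i:=(q/p)\,\E_i\tau_1$, so that $1\le c_i\le1+K\eps$. For a step that starts
from type~$i$, put $\tau':=c_i$ if it is idle. If it is active, put
$\tau':=c_i\zeta$, where $\zeta$ is an independent exponential variable of
rate~$q$, conditioned to be less than~$1$. Then $\tau'/c_i$ is distributed as
the minimum of~$1$ and an exponential variable of rate~$q$. Hence
$\E_i\tau'_1=c_ip/q=\E_i\tau_1$, and (iii) follows, since
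$\pr_i[\tau_1>k]\le p^k$.

On the second clock, the time from a regeneration of type~$i$ to the end of
the next active step is exponentially distributed with rate
$q/c_i=p/\E_i\tau_1$, and is independent of the type then reached. So $Y$ is a
Markov process, with total jump rates at most~$p$, giving~(ii). Explicitly,
\begin{equation}\label{rates}
   L(i,j)=\frac{\pr_i[J_1=j]}{\E_i\tau_1}
   =\frac{\{V(\Id-R)^{-1}\hat F\}(i,j)}{\{V(\Id-R)^{-1}\one\}(i)},
   \qquad j\ne i .
\end{equation}
For $t\ge2$, Lemmas \ref{split} and~\ref{clocks} now give
\[
   P_t\approx FVP_{t-1}\approx Fe^{(t-1)L}V\approx Fe^{tL}M,
\]
and, for $T\le t\le2$, we have $P_t\approx FM\approx Fe^{tL}M$ by
Lemma~\ref{between}. This is~(\ref{main}). If $m_i=\delta_z$ with $z$
absorbing, the proof of Lemma~\ref{split} gives $v_i=\delta_z$ and
$\hat F(z,i)=1$, so that $L(i,\cdot)=0$.
\end{proofof}

\remark
The rates (\ref{rates}) are determined by the behaviour of $X$ over a time
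interval of length $2T$, and the series for $(\Id-R)^{-1}$ converges
geometrically, with ratio at most~$K\eps$. Note also that Condition~A(ii) was
used only in Lemma~\ref{onewell} and to show that $I$ is finite. We do not know
whether it can be dropped, if $I$ is allowed to be infinite.

\section{Hitting times and metapopulations}\label{applications}

In low-dimensional models, each well usually contains a state that is visited
regularly, and the reduced process can then be written down directly. For
$D\subset\St$, let $\tau_D:=\inf\{t\ge0\colon X(t)\in D\}$, and let $q_s$ be
the total jump rate from the state~$s$.

\medskip
\noindent{\bf Condition B}.\ {\sl There are a finite set $\Sigma\subset\St$
and constants $T_0>0$, $B\ge1$ and $U>0$ such that, for all $x\in\St$ and
$s\in\Sigma$,}
\[
  {\rm (i)}\ \ \E_x\tau_\Sigma\le T_0;\qquad
  {\rm (ii)}\ \ q_s\le B/T_0;\qquad
  {\rm (iii)}\ \ \E_s\tau_{\Sigma\setminus\{s\}}\ge1/U .
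\]
This is a version for many wells of the hypotheses of Barbour and
Pollett~(2010), in which $\Sigma$ consists of one living state and the state of
extinction. It is also akin to the definition of a set of metastable points
in Bovier {\it et al.}~(2002).

Put $g_s(x):=\pr_x[X(\tau_\Sigma)=s]$. Let $\pi^s$ be the equilibrium
distribution of the process $X^s$ that starts in~$s$, behaves like~$X$, and is
returned to~$s$ whenever it reaches $\Sigma\setminus\{s\}$. Let $L$ be the
generator on~$\Sigma$ with
\begin{equation}\label{hitrates}
   L(s,s'):=\frac{\pr_s[X(\tau_{\Sigma\setminus\{s\}})=s']}
                 {\E_s\tau_{\Sigma\setminus\{s\}}},\qquad s'\ne s,
\end{equation}
taken to be zero if the denominator is infinite.

\begin{theorem}\label{hitting}
Suppose that Condition~B holds, and let $\theta:=(UB^2T_0)^{1/3}$. Then, for
all $x\in\St$ and all $t\ge\theta/U$,
\[
   \dtv\Bigl(P_t(x,\cdot),\
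   \sum_{s,s'\in\Sigma}g_s(x)\,e^{tL}(s,s')\,\pi^{s'}\Bigr)\le K\theta .
\]
\end{theorem}

\begin{proof}
We may suppose that $\theta$ is small. Put $T:=\theta/U$, so that
$T_0/T=\theta^2/B^2$, and choose the unit of time so that $2T=1$. By~(i) and
the Markov property,
\begin{equation}\label{second}
   \E_x\tau_\Sigma^2=2\int_0^\infty\E_x(\tau_\Sigma-u)_+\,du
   \le2T_0\,\E_x\tau_\Sigma .
\end{equation}

We begin by verifying Condition~A, using the coupling of Barbour and
Pollett~(2010). Add fictitious jumps from $s$ to itself, so that $X^s$
leaves~$s$ at rate exactly $B/T_0$. The cycles between visits to~$s$ then have
mean at most $2T_0$ and, by~(\ref{second}), variance at most~$KT_0^2$. Take
$u\ge T/2$ and $k:=\lfloor u/(4T_0)\rfloor$. The first $k$ cycles are complete
by time~$u$, except with probability at most~$K/k$. A stationary copy of~$X^s$
first reaches~$s$ at a time $v$ whose mean is at most~$T_0$. Let it then make
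the same $k$ excursions as the copy started in~$s$. The sum of $k$ residence
times in~$s$ has a unimodal density bounded by $B/(T_0\sqrt k)$, so that the
two sums can be coupled to differ by exactly~$v$, except with probability at
most $Bv/(T_0\sqrt k)$. The copies then complete their $k$-th cycles together.
Hence
\begin{equation}\label{relax}
   \dtv(\mathcal L(X^s(u)),\pi^s)\le K/k+B/\sqrt k\le K\theta,
   \qquad u\ge T/2 .
\end{equation}

Next, let $\alpha:=\pr_s[\tau_{\Sigma\setminus\{s\}}\le2T]$. From any state,
$\Sigma$ is reached within time $2T_0$ with probability at least~$1/2$, and so
$\Sigma\setminus\{s\}$ is reached within time $2T_0+2T\le4T$ with probability
at least $\alpha/2$. Thus $1/U\le8T/\alpha$, and $\alpha\le8\theta$. Also
$\pr_x[\tau_\Sigma>T/2]\le2\theta^2$. So, with probability at least
$1-K\theta$, the process reaches $\Sigma$ by time $T/2$ and visits only one of
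its states up to time~$2T$. Together with~(\ref{relax}), this gives
\begin{equation}\label{window}
   \dtv\Bigl(P_t(x,\cdot),\sum_sg_s(x)\pi^s\Bigr)\le K\theta,
   \qquad x\in\St,\quad T\le t\le2T .
\end{equation}
Condition~A therefore holds with $\eps=K\theta$, and with $\St_0$ any finite
set such that $\pi^s(\St_0)\ge3/4$ for all~$s$.

We now apply Lemma~\ref{clocks}, with $I=\Sigma$, $V(s,\cdot)=\delta_s$ and
$W(s,\cdot)=\pi^s$. When indexed by the time spent in~$s$, the excursions from
$s$ to $\Sigma$ form a Poisson process of rate~$q_s$. Let $\zeta$ denote the
time that such an excursion spends outside~$\Sigma$, and put
$c_s:=1+q_s\E\zeta$. Let $r_s$ be the rate of those excursions that end in
$\Sigma\setminus\{s\}$. By Wald's identity,
$\E_s\tau_{\Sigma\setminus\{s\}}=c_s/r_s$.

A step from~$s$ lasts until either a total time $1/c_s$ has been spent in~$s$,
or $\Sigma\setminus\{s\}$ is reached. Let $\tau_1$ be its duration, let $J_1$ be
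the state in which it ends, and let $\tau_1'\le1$ be $c_s$ times the time that
it spends in~$s$. Repeating this defines the sequence, and condition~(i) of
the lemma is the strong Markov property. The process $Y$ leaves~$s$ after an
exponential time of rate $r_s/c_s\le U=2\theta$, for an independently chosen
destination. So it is Markov, with the generator~(\ref{hitrates}),
giving~(ii). By Wald's identities and~(\ref{second}),
\[
   \E_s\tau_1=\E_s\tau'_1;\qquad
   \E_s(\tau_1-\tau'_1)^2\le q_s\E\zeta^2/c_s\le2T_0\le\theta^2 .
\]
Since also $\pr_s[\tau'_1\ne1]\le r_s/c_s\le2\theta$, condition~(iii) holds.
Finally, $Z(u)$ is the state of~$\Sigma$ most recently visited at time~$u$.
With probability at least $1-K\theta$, this is the first one visited after
time $u-T$. So (iv) follows from (\ref{window}) and the Markov property at
time $u-T$.

Hence $VP_t\approx e^{tL}W$ for all $t\ge1$. For $t\ge3T$, the theorem follows
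by conditioning on $\tau_\Sigma$ and $X(\tau_\Sigma)$, since $L\approx0$. For
$T\le t\le3T$, it follows from (\ref{window}) and Lemma~\ref{between}.
\end{proof}

In the metapopulation of the introduction, the time needed to reach a
particular state of a well grows exponentially with the number of occupied
patches, and Condition~B is of little use when $n$ is large. Condition~A, on
the other hand, is easily checked. Let the $n$ patches evolve independently
according to~(\ref{logistic}), apart from additional transitions whose total
rate is at most $n\delta$ in every state, and is zero when all patches are
empty. These transitions are otherwise arbitrary. They may describe dispersal
along any directed network, or catastrophes that affect several patches at
once.

For a single isolated patch, with $A$ large, we use the following estimates
from Barbour and Pollett~(2010, Theorem~2.5 and Section~3), in which $a_1$
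and~$a_2$ are positive constants depending only on $b_0$, $d_0$ and~$d_1$. There is a unique
quasi-stationary distribution $m$ on the positive integers, and its exit rate
is at most $e^{-a_2A}$. With $s:=\lfloor A(b_0-d_0)/d_1\rfloor$, the mean time to
reach $\{s,0\}$ from any state is at most $a_1\log A$. Starting from~$s$, the
distribution at time $t\ge A^4$ is within $a_1\{te^{-a_2A}+A^2t^{-1/2}\}$
of~$m$ in total variation.

For $O\subset\{1,\dots,n\}$, let $w_O$ be the distribution under which the
patches in~$O$ have independent populations with distribution~$m$, and the
others are empty. Take $T:=n^2A^6$. The probability of an additional
transition before time $2T$ is at most $2n\delta T$. Adding the errors over the
patches, it follows that $P_T(x,\cdot)$ and $P_{2T}(x,\cdot)$ are both within
$\eps/2$ of the same mixture of the~$w_O$, and that
$\dtv(w_OP_T,w_O)\le\eps$, where
\[
   \eps:=a_3\bigl\{A^{-1}+n^3A^6(\delta+e^{-a_2A})\bigr\}
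\]
and $a_3$ again depends only on $b_0$, $d_0$ and~$d_1$. Thus Condition~A holds whenever
$\eps\le\eps_0$, with $\St_0$ any finite set having probability at least $3/4$
under every~$w_O$. By~(\ref{unique}), the wells correspond to the $2^n$
patterns of occupancy~$O$.

Theorem~\ref{alltimes} now provides a patch occupancy model $Y$ on the subsets
of $\{1,\dots,n\}$, with the empty set absorbing. At every time $t\ge T$, the
joint distribution of all $n$ population sizes is within $K\eps$ of that
obtained by sampling $Y(t)$, and then filling the occupied patches
independently from~$m$. The number of patches may be exponentially large
in~$A$, provided that $\delta$ is correspondingly small, and the approximation
remains valid however long the metapopulation survives.

\begin{thebibliography}{99}

\bibitem{AN} {\sc K. B. Athreya \& P. Ney} (1978)
A new approach to the limit theory of recurrent Markov chains.
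{\it Trans. Amer. Math. Soc.} {\bf 245}, 493--501.

\bibitem{BP1} {\sc A. D. Barbour \& P. K. Pollett} (2010)
Total variation approximation for quasi-equilibrium distributions.
arXiv preprint; see also {\it J. Appl. Probab.} {\bf 47}, 934--946.

\bibitem{BP2} {\sc A. D. Barbour \& P. K. Pollett} (2012)
Total variation approximation for quasi-equilibrium distributions, II.
{\it Stoch. Proc. Appl.} {\bf 122}, 3740--3756.

\bibitem{BL1} {\sc J. Beltr\'an \& C. Landim} (2010)
Tunneling and metastability of continuous time Markov chains.
{\it J. Stat. Phys.} {\bf 140}, 1065--1114.

\bibitem{BL2} {\sc J. Beltr\'an \& C. Landim} (2012)
Tunneling and metastability of continuous time Markov chains II, the
nonreversible case. {\it J. Stat. Phys.} {\bf 149}, 598--618.

\bibitem{BEGK} {\sc A. Bovier, M. Eckhoff, V. Gayrard \& M. Klein} (2002)
Metastability and low lying spectra in reversible Markov chains.
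{\it Comm. Math. Phys.} {\bf 228}, 219--255.

\bibitem{CCM} {\sc J.-R. Chazottes, P. Collet \& S. M\'el\'eard} (2016)
Sharp asymptotics for the quasi-stationary distribution of birth-and-death
processes. {\it Probab. Theory Rel. Fields\/} {\bf 164}, 285--332.

\bibitem{DS} {\sc J. N. Darroch \& E. Seneta} (1965)
On quasi-stationary distributions in absorbing discrete-time finite Markov
chains. {\it J. Appl. Probab.} {\bf 2}, 88--100.

\bibitem{Da} {\sc E. B. Davies} (1982)
Metastable states of symmetric Markov semigroups II.
{\it J. London Math. Soc.} {\bf 26}, 541--556.

\bibitem{DLLN} {\sc G. Di Ges\`u, T. Leli\`evre, D. Le Peutrec \& B. Nectoux}
(2016) Jump Markov models and transition state theory: the quasi-stationary
distribution approach. {\it Faraday Discuss.} {\bf 195}, 469--495.

\bibitem{GS} {\sc B. Gaveau \& L. S. Schulman} (1998)
Theory of nonequilibrium first-order phase transitions for stochastic
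dynamics. {\it J. Math. Phys.} {\bf 39}, 1517--1533.

\bibitem{HYZ} {\sc T. Hou, K. Yan \& D. Zhou} (2026)
Quasi-stationary distributions and sharp metastable asymptotics for
birth--death processes with a strong Allee effect. arXiv:2609.31807.

\bibitem{Ki} {\sc A. Kitaev} (2024)
Almost-idempotent quantum channels and approximate $C^*$-algebras.
arXiv:2405.02434.

\bibitem{LMS} {\sc C. Landim, D. Marcondes \& I. Seo} (2025)
A resolvent approach to metastability.
{\it J. Eur. Math. Soc.} {\bf 27}, 1563--1618.

\bibitem{Le} {\sc R. Levins} (1969)
Some demographic and genetic consequences of environmental heterogeneity for
biological control. {\it Bull. Entomol. Soc. Amer.} {\bf 15}, 237--240.

\bibitem{Nu} {\sc E. Nummelin} (1978)
A splitting technique for Harris recurrent Markov chains.
{\it Z. Wahrsch. verw. Geb.} {\bf 43}, 309--318.

\bibitem{SNS} {\sc M. Sarich, F. No\'e \& C. Sch\"utte} (2010)
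On the approximation quality of Markov state models.
{\it Multiscale Model. Simul.} {\bf 8}, 1154--1177.

\bibitem{SA} {\sc H. A. Simon \& A. Ando} (1961)
Aggregation of variables in dynamic systems.
{\it Econometrica\/} {\bf 29}, 111--138.

\end{thebibliography}

\end{document}
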